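\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}

\title{\textbf{The Complexity of Countable-Dimensionality of Compact Metric Spaces}}
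\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the descriptive complexity of the class of countable-dimensional compacta. In the hyperspace of the Hilbert cube this class is $\bS^1_2$-complete, and in particular it is not coanalytic. As a consequence, we obtain a compact metric space whose components are countable-dimensional absolute retracts with transfinite dimensions unbounded in $\omega_1$. This answers a question of R.~Pol in the negative. We also show that the compacta of small transfinite dimension at most $\alpha$ form a complete analytic set for every sufficiently large countable ordinal $\alpha$.
\end{abstract}

\section{Introduction}

A separable metrizable space is \textit{countable-dimensional} if it is a union of countably many zero-dimensional subspaces. Let $I=[0,1]$ and let $\K(I^\N)$ be the hyperspace of non-empty compact subsets of the Hilbert cube. We are interested in the sets
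\begin{align*}
\CD&=\{K\in\K(I^\N): K\text{ is countable-dimensional}\},\\
\CD_\alpha&=\{K\in\K(I^\N): \ind K\leq\alpha\},\qquad \alpha<\omega_1,
\end{align*}
where $\ind$ is the small transfinite inductive dimension. By a theorem of Hurewicz, $\CD=\bigcup_{\alpha<\omega_1}\CD_\alpha$.

The descriptive theory of such classes goes back to Pol \cite{Pol83,Pol84}; see also \cite{Pol90}. He showed that the larger class of weakly infinite-dimensional compacta is coanalytic and carries a natural ordinal index, which is bounded on analytic families. The set $\CD$ is known to be $\bS^1_2$ and not analytic, and the comparison leads to two problems. Is $\CD$ coanalytic? Is $\ind$ bounded below $\omega_1$ on analytic subfamilies of $\CD$? In \cite{Pol84}, the boundedness question is stated for the sections of a Borel subset of a product of two compacta, all sections being countable-dimensional $G_\delta$ sets. A positive answer is obtained there under an additional assumption on a Borel choice of separations. To the best of our knowledge, both problems have remained open.

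We answer both in the negative. The set $\CD$ is $\bS^1_2$-complete, and the reduction takes values in absolute retracts. Boundedness fails already for a compact family, namely for the family of components of a single compactum. Table~\ref{table} places these results next to the known ones.

\begin{table}[h]
\centering
\caption{Known and new results in $\K(I^\N)$}
\label{table}
\medskip
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}
\hline
Class of compacta & Complexity & Reference\\
\hline\hline
$\ind\leq n$, $n$ finite & $G_\delta$ & classical\\
\hline
$\ind\leq\alpha$, $\alpha$ large & $\bS^1_1$-complete & Theorem~\ref{thm:levels}\\
\hline
strongly countable-dimensional & $\bP^1_1$-complete & see \cite{KS}\\
\hline
countable-dimensional & $\bS^1_2$-complete & Theorem~\ref{thm:complete}\\
\hline
property $C$ & $\bP^1_1$-complete & \cite{KS}\\
\hline
weakly infinite-dimensional & $\bP^1_1$-complete & \cite{Pol83,KS}\\
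\hline
\end{tabular}}
\end{table}

Our approach loosely resembles the method by which Hevessy, Uyar and Vejnar bound the complexity of the arc-connection relation \cite[Section 3]{HUV}. They cut a space by coordinate hyperplanes and observe that the arcs running between two hyperplanes form a graph of degree at most two. This leaves only countably many candidates for a witness, so quantifying over witnesses does not lead out of the Borel sets. We cut an infinite-dimensional compactum by coordinate hyperplanes. The resulting slabs are arranged along a path, and this leaves two alternatives each time a coordinate is fixed. Hence a witness to an analytic statement about the $n$-th coordinate of a point can be stored in one of $2^{n+1}$ coordinates known in advance. Quantifying over finitely many candidates does not even lead out of the $G_\delta$ sets. No theorem of \cite{HUV} is needed. Analytic sets enter the construction as projections of $G_\delta$ sets, as they do in \cite{KunenStarbird} and \cite[Section 5]{HUV}.

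Several other ingredients have predecessors. Pol's weakly infinite-dimensional compactum which is not countable-dimensional \cite{Pol81} combines a $G_\delta$ set of Rubin, Schori and Walsh \cite{RSW} with a compactification having a countable-dimensional remainder \cite{Lelek}. We follow this outline with a different $G_\delta$ set. Treating even and odd slabs separately is a classical device in theorems on the dimension of fibres. Fixing coordinates one at a time while coding information into unused ones is reminiscent of Miller's construction of non-total continuous degrees with a prescribed Scott ideal \cite{Miller}. The new point is Theorem~\ref{thm:witness}, in which the possible positions of each witness form a finite set.

Other complete sets at the second projective level occur in dimension theory in \cite{JM} and in the study of connectedness in \cite{DSR}. Closest to our topic is the work of Debs and Saint Raymond \cite{DSR0} on the complexity of the family of closed zero-dimensional subsets of a non-compact space. For our purpose it is not enough to distinguish dimension zero from positive dimension. The negative instances have to fail to be countable-dimensional.

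\section{Preliminaries}

This section collects the facts we need from descriptive set theory and dimension theory, and proves the upper bounds. All spaces are separable and metrizable, and $\N=\{0,1,\dots\}$. For $P\subset X\times Y$ and $x\in X$ we write $P_x=\{y:(x,y)\in P\}$. If $s$ is a finite sequence, then $si$ is its extension by the term $i$.

\subsection{Projective Sets}

Our reference is \cite{Kechris}. Let $\Gamma$ be a projective class. A subset $A$ of a Polish space $Y$ is \textit{$\Gamma$-complete} if $A\in\Gamma$ and every subset of $2^\N$ in $\Gamma$ is the preimage of $A$ under a continuous mapping $2^\N\to Y$. We use the usual closure properties of the projective classes together with the following facts.

\begin{Theorem}[{\cite[Exercise 14.3 and Section 37.A]{Kechris}}]\label{thm:dst}
Let $X$ and $Y$ be uncountable Polish spaces and let $n\geq1$.
\begin{enumerate}
\item Every analytic subset of $X$ is the projection of a $G_\delta$ subset of $X\times Y$.
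\item Every $\bS^1_{n+1}$ subset of $X$ is the projection of a $\bP^1_n$ subset of $X\times Y$.
\item There is a $\bP^1_n$ subset of $X$ which is not $\bS^1_n$.
\end{enumerate}
\end{Theorem}

Let $\LO$ be the Polish space of linear orders on $\N$ and let $\WO\subset\LO$ be the coanalytic set of well-orders. The order type of $v\in\WO$ is denoted by $|v|$.

We fix a compatible metric on $I^\N$ and give $\K(I^\N)$ the Hausdorff metric. Let $\K^*$ be $\K(I^\N)$ with the empty set added as an isolated point, and put $\diam\emptyset=0$. Union, intersection and diameter are Borel operations on $\K^*$.

\subsection{Dimension Theory}

Our reference is \cite{Engelking}. A space is \textit{zero-dimensional} if it has a base of clopen sets; we include the empty space. Subspaces and countable products of zero-dimensional spaces are zero-dimensional. Finite-dimensional spaces are countable-dimensional, and countable-dimensionality passes to subspaces and countable unions. We put
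\[
\sigma=\{q\in I^\N: q_n=0\text{ for all but finitely many }n\}.
\]
This set is a countable union of finite-dimensional cubes.

\begin{Definition}
We put $\ind\emptyset=-1$. For an ordinal $\alpha$, we write $\ind X\leq\alpha$ if $X$ has a base of open sets $U$ with $\ind\partial U<\alpha$. For non-empty $X$, the least such $\alpha$, if there is one, is $\ind X$.
\end{Definition}

If $\ind X$ is defined and $Y\subset X$, then $\ind Y\leq\ind X$.

\begin{Theorem}[{Hurewicz \cite{Hurewicz}; see \cite[Section 7.1]{Engelking}}]\label{thm:hurewicz}
A Polish space $X$ is countable-dimensional if and only if $\ind X$ is defined. In that case $\ind X<\omega_1$.
\end{Theorem}

A closed set $L\subset X$ is a \textit{partition} between $A$ and $B$ if $X\setminus L$ is the union of two disjoint open sets, one containing $A$ and the other containing $B$.

\begin{Theorem}[{\cite[Section 1.2]{Engelking}}]\label{thm:separation}
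Let $A,B$ be disjoint closed subsets of a space $X$ and let $D\subset X$ be zero-dimensional. Then there is a partition between $A$ and $B$ which is disjoint from $D$.
\end{Theorem}

We also use three standard properties of cubes. Every continuous self-map of $I^\N$ has a fixed point. Every retract of $I^\N$ is an absolute retract. For $N\subset\N$, every continuous mapping from a closed subset of a space into $I^N$ extends to the whole space, by the Tietze theorem.

\subsection{Preliminary Results}

The upper bounds for $\CD$ and $\CD_\alpha$ are not new. We include a proof because we need a version which is uniform in the ordinal.

\begin{Lemma}\label{lem:analytic}
There is an analytic set $\mathcal D\subset\LO\times\K(I^\N)$ such that for all $v\in\WO$ and $K\in\K(I^\N)$,
\[
(v,K)\in\mathcal D\iff \ind K\text{ is defined and }\ind K<|v|.
\]
\end{Lemma}

\begin{proof}
Let $(v,K)\in\mathcal D$ if there are sets $L_s,A_{s,i},B_{s,i}\in\K^*$, for $s\in\N^{<\N}$ and $i\in\N$, and a function $\varrho:\N^{<\N}\to\N$ with the following properties.
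\begin{enumerate}
\item[(a)] $L_\emptyset=K$, and $A_{s,i}\cup B_{s,i}=L_s$ and $A_{s,i}\cap B_{s,i}=L_{si}$ for all $s,i$.
\item[(b)] For all $s$ and $k\in\N$ there is a non-empty finite $J\subset\N$ such that $\bigcap_{i\in J}B_{s,i}=\emptyset$ and $\diam A_{s,i}<2^{-k}$ for $i\in J$.
\item[(c)] $\varrho(si)<_v\varrho(s)$ whenever $L_{si}\neq\emptyset$.
\end{enumerate}
These conditions are Borel, so $\mathcal D$ is analytic. Fix $v\in\WO$ and identify $(\N,<_v)$ with $|v|$.

Suppose that (a)--(c) hold. The sets $L_s\setminus B_{s,i}\subset A_{s,i}$, $i\in\N$, form a base of $L_s$ by (b). The boundary of $L_s\setminus B_{s,i}$ in $L_s$ is contained in $L_{si}$ by (a). Induction on $\varrho(s)$, using (c), gives $\ind L_s\leq\varrho(s)$ for all $s$. In particular, $\ind K<|v|$.

Conversely, suppose that $\ind K<|v|$. Start with $L_\emptyset=K$. If $L_s\neq\emptyset$ has been defined, choose a base $(U_i)_{i\in\N}$ of $L_s$ with $\ind\partial U_i<\ind L_s$, and put
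\[
A_{s,i}=\overline{U_i},\qquad B_{s,i}=L_s\setminus U_i,\qquad L_{si}=\partial U_i,\qquad \varrho(s)=\ind L_s.
\]
If $L_s=\emptyset$, let these three sets be empty and let $\varrho(s)=0$. Then (a) and (c) hold, and (b) follows from compactness.
\end{proof}

\begin{Corollary}\label{cor:upper}
The set $\CD$ is $\bS^1_2$, and $\CD_\alpha$ is analytic for $\omega\leq\alpha<\omega_1$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:hurewicz}, $K\in\CD$ if and only if $(v,K)\in\mathcal D$ for some $v\in\WO$. If $|v|=\alpha+1$, then $\CD_\alpha=\mathcal D_v$.
\end{proof}

\section{Essential Compacta}

In this section, we slice compact subsets of the Hilbert cube by coordinate hyperplanes. The aim is to show that the points which contain a witness for each of their own coordinates do not form a countable-dimensional set. For $Z\subset I^\N$, $n\in\N$ and $t\in I$, put
\[
Z(n,t)=\{p\in Z:p_n=t\}.
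\]

\begin{Definition}
Let $Z\subset I^\N$ be compact and let $N\subset\N$ be infinite. A \textit{coincidence point} of a mapping $g:Z\to I^N$ is a point $p\in Z$ with $g(p)=p|_N$. The set $Z$ is \textit{$N$-essential} if every continuous $g:Z\to I^N$ has a coincidence point.
\end{Definition}

\begin{Remark*}
In the terminology of \cite{Holsztynski}, this says that the projection $Z\to I^N$ is a universal mapping. An $N$-essential set is non-empty.
\end{Remark*}

Let $E$ be the set of even natural numbers. The first lemma is a standard argument, compare \cite{RSW}.

\begin{Lemma}\label{lem:avoid}
Every countable-dimensional set $S\subset I^\N$ is disjoint from some $E$-essential compact set.
\end{Lemma}

\begin{proof}
Write $S=\bigcup_{k\text{ odd}}D_k$ with each $D_k$ zero-dimensional. By Theorem~\ref{thm:separation}, for every odd $k$ there are disjoint open sets $U_k\supset\{p:p_k=0\}$ and $V_k\supset\{p:p_k=1\}$ such that $L_k=I^\N\setminus(U_k\cup V_k)$ misses $D_k$. The set $L_k$ is non-empty because $I^\N$ is connected. Let $f_k$ be equal to $\dist(\cdot,L_k)$ on $U_k$, to $-\dist(\cdot,L_k)$ on $V_k$ and to $0$ on $L_k$. This function is continuous.

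The compact set $Z=\bigcap_{k\text{ odd}}L_k$ misses $S$. Let $g:Z\to I^E$ be continuous and extend it continuously to $I^\N$. Define $G:I^\N\to I^\N$ by
\[
G(p)_k=\begin{cases}
g(p)_k,& k\text{ even},\\
\max\{0,\min\{1,p_k+f_k(p)\}\},& k\text{ odd}.
\end{cases}
\]
Let $p$ be a fixed point of $G$ and let $k$ be odd. If $f_k(p)>0$, then $p_k=1$, so $p\in V_k$ and $f_k(p)<0$, which is absurd. The case $f_k(p)<0$ is excluded symmetrically. Thus $p\in Z$, and $g(p)=p|_E$.
\end{proof}

The next two lemmas describe the cost of fixing a coordinate. A coordinate from $N$ can be given any value we like, and only that coordinate is lost.

\begin{Lemma}\label{lem:prescribe}
Let $Z$ be $N$-essential, $m\in N$ and $w\in I$. Then $Z(m,w)$ is $(N\setminus\{m\})$-essential.
\end{Lemma}

\begin{proof}
Let $g:Z(m,w)\to I^{N\setminus\{m\}}$ be continuous. Extend it continuously to $Z$ and add the constant $w$ as the $m$-th coordinate. A coincidence point of the resulting mapping $Z\to I^N$ lies in $Z(m,w)$ and is a coincidence point of $g$.
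\end{proof}

An arbitrary coordinate can be fixed as well. We then have no control over its value, and we lose one of two given halves of $N$.

\begin{Lemma}\label{lem:halve}
Let $Z$ be $N$-essential, let $N$ be the disjoint union of infinite sets $M_0$ and $M_1$, and let $n\in\N$. Then there are $t\in I$ and $i\in\{0,1\}$ such that $Z(n,t)$ is $M_i$-essential.
\end{Lemma}

\begin{proof}
Suppose not. By the Tietze theorem, for all $t\in I$ and $i\in\{0,1\}$ there is a continuous $g^{t,i}:Z\to I^{M_i}$ with no coincidence point in $Z(n,t)$. The coincidence points of $g^{t,i}$ form a compact set. Hence $t$ has an open neighbourhood $O_t$ in $I$ such that neither $g^{t,0}$ nor $g^{t,1}$ has a coincidence point $p$ with $p_n\in O_t$.

Choose $k\geq1$ so large that each interval $[j/k,(j+1)/k]$, $0\leq j<k$, is contained in some $O_{t_j}$. The slabs
\[
Y_j=\{p\in Z: j/k\leq p_n\leq(j+1)/k\},\qquad 0\leq j<k,
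\]
are compact and cover $Z$. Two distinct slabs can meet only if their indices are consecutive, so the slabs with indices of the same parity are pairwise disjoint. Therefore, for $i\in\{0,1\}$, there is a continuous $g^i:Z\to I^{M_i}$ which agrees with $g^{t_j,i}$ on $Y_j$ for every $j\equiv i\pmod 2$.

The mapping $(g^0,g^1):Z\to I^N$ has a coincidence point $p$. Pick $j$ with $p\in Y_j$ and let $i$ be the parity of $j$. Then $p$ is a coincidence point of $g^{t_j,i}$ and $p_n\in O_{t_j}$, a contradiction.
\end{proof}

We now reserve coordinates for every possible sequence of outcomes of Lemma~\ref{lem:halve}. Put $N_\emptyset=E$. Given $s\in2^{<\N}$ and the infinite set $N_s$, split $N_s$ into two disjoint infinite sets $M_{s0}$ and $M_{s1}$, and put
\[
m_{si}=\min M_{si},\qquad N_{si}=M_{si}\setminus\{m_{si}\}\qquad\text{for }i\in\{0,1\}.
\]
The finite sets
\[
F_n=\{m_s:s\in2^{n+1}\},\qquad n\in\N,
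\]
remain fixed for the rest of the paper.

\begin{Definition}
For $W\subset I^2$, let
\[
S(W)=\{p\in I^\N:\ \forall n\in\N\ \ \exists m\in F_n\ \ (p_n,p_m)\in W\}.
\]
\end{Definition}

\begin{Theorem}\label{thm:witness}
Let $W\subset I^2$ be such that $W_t\neq\emptyset$ for every $t\in I$. Then $S(W)$ meets every $E$-essential compact set. In particular, $S(W)$ is not countable-dimensional.
\end{Theorem}

\begin{proof}
Let $Z$ be $E$-essential. We construct compact sets $Z=Z_0\supset Z_1\supset\cdots$ and sequences $s_n\in2^n$ such that $Z_n$ is $N_{s_n}$-essential. We start with $s_0=\emptyset$.

Suppose that $Z_n$ and $s_n$ are given. By Lemma~\ref{lem:halve}, there are $t_n\in I$ and a one-term extension $s_{n+1}$ of $s_n$ such that $Z_n(n,t_n)$ is $M_{s_{n+1}}$-essential. Choose $w_n$ with $(t_n,w_n)\in W$. Write $k_n=m_{s_{n+1}}\in F_n$ and put
\[
Z_{n+1}=\{p\in Z_n: p_n=t_n\text{ and }p_{k_n}=w_n\}.
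\]
This set is $N_{s_{n+1}}$-essential by Lemma~\ref{lem:prescribe}.

All the sets $Z_n$ are non-empty, so there is a point $p\in\bigcap_nZ_n$. For every $n$ we have $(p_n,p_{k_n})=(t_n,w_n)\in W$. Thus $p\in Z\cap S(W)$. The last assertion follows from Lemma~\ref{lem:avoid}.
\end{proof}

\begin{Remark*}
Nothing is assumed about the way in which $w_n$ depends on $t_n$. This matters below, where $W$ need not have a Borel uniformization.
\end{Remark*}

\section{Countable-dimensional Compacta}

In this section, we compute the complexity of $\CD$. We first compactify the sets $S(W)$ for $W$ of type $G_\delta$. The construction is an explicit form of Lelek's compactification \cite{Lelek} which depends continuously on a parameter. It is here that the finiteness of the sets $F_n$ is used.

\begin{Proposition}\label{prop:compactification}
Let $W\subset2^\N\times I^2$ be a $G_\delta$ set and let $S=\{(x,p):p\in S(W_x)\}$. There is a continuous mapping $\Psi:2^\N\times I^\N\to2^\N\times I^\N$ of the form $\Psi(x,p)=(x,\Phi_x(p))$ such that
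\begin{enumerate}
\item $\Psi|_S$ is a homeomorphic embedding,
\item $\Phi_x(p)\in\sigma$ whenever $(x,p)\notin S$,
\item $K_x=\Phi_x(I^\N)$ is an absolute retract for every $x$,
\item the mapping $x\mapsto K_x$ from $2^\N$ to $\K(I^\N)$ is continuous.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $W$ is $G_\delta$, there are continuous functions $\rho_0\geq\rho_1\geq\cdots$ from $2^\N\times I^2$ to $I$ such that $W=\bigcap_l\{\rho_l>0\}$. For $l\in\N$, let $\Lambda_l$ be the set of all $n<l$ with $\max F_n<l$. The sets $\Lambda_l$ are finite and increase to $\N$. Put
\[
u_l(x,p)=\min_{n\in\Lambda_l}\ \max_{m\in F_n}\ \rho_l(x,p_n,p_m),
\]
where the minimum over the empty set is $1$. The function $u_l$ is continuous and depends only on $x,p_0,\dots,p_{l-1}$. Moreover, $1=u_0\geq u_1\geq\cdots\geq0$.

If $(x,p)\in S$, then $u_l(x,p)>0$ for all $l$. If $(x,p)\notin S$, there is $n$ such that $(x,p_n,p_m)\notin W$ for every $m\in F_n$. As $F_n$ is finite, for all large $l$ we have $n\in\Lambda_l$ and $\rho_l(x,p_n,p_m)=0$ for every $m\in F_n$. So $u_l(x,p)=0$ for all large $l$. Define
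\[
\Phi_x(p)=\bigl(u_l(x,p)\cdot p_l\bigr)_{l\in\N}.
\]
Then $\Psi$ is continuous and (2) holds. Statement (4) follows from the uniform continuity of $\Psi$.

Fix $x$, write $u_l(p)$ for $u_l(x,p)$, and write $q|l=(q_0,\dots,q_{l-1})$. We claim that for every $l$,
\begin{equation}\label{eq:recover}
\Phi_x(p)|l=\Phi_x(p')|l\ \Longrightarrow\
\begin{cases}
u_l(p)=u_l(p'),\\
p_j=p'_j\text{ for all }j<l\text{ with }u_j(p)>0.
\end{cases}
\end{equation}
This is clear for $l=0$. Assume it for $l$ and let $\Phi_x(p)|(l+1)=\Phi_x(p')|(l+1)$. Then $u_l(p)=u_l(p')$. If this number is zero, then $u_{l+1}(p)=u_{l+1}(p')=0$ and there is nothing more to prove. If it is positive, then $u_j(p)>0$ for all $j\leq l$, so $p|l=p'|l$. Comparing the $l$-th coordinates gives $p_l=p'_l$, and hence $u_{l+1}(p)=u_{l+1}(p')$. This proves the claim.

By \eqref{eq:recover}, we have $\Psi^{-1}(\Psi(z))=\{z\}$ for every $z\in S$. Thus $\Psi|_S$ is injective, and $\Psi(C\cap S)=\Psi(C)\cap\Psi(S)$ is closed in $\Psi(S)$ for every compact $C\subset2^\N\times I^\N$. This gives (1).

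It remains to prove (3). Let $K^l=\{q|l:q\in K_x\}$. By \eqref{eq:recover}, there is a function $h_l:K^l\to I$ with $h_l(\Phi_x(p)|l)=u_l(p)$ for all $p$. It is continuous because $p\mapsto\Phi_x(p)|l$ is a quotient mapping of $I^\N$ onto $K^l$. Neither $\Phi_x(p)|l$ nor $u_l(p)$ depends on $p_l$, and therefore
\[
K^{l+1}=\{(a,t):a\in K^l,\ 0\leq t\leq h_l(a)\}.
\]
We can thus define a continuous mapping $r:I^\N\to I^\N$ recursively by
\[
r(q)_l=\min\{q_l,\ h_l(r(q)|l)\},
\]
with $r(q)|l\in K^l$ at every step. Since $K_x$ is closed, $r(q)\in K_x$. If $q\in K_x$, then induction on $l$ gives $r(q)=q$. So $K_x$ is a retract of $I^\N$.
\end{proof}

The following general theorem yields all of our lower bounds.

\begin{Theorem}\label{thm:general}
Let $P\subset2^\N\times I$ be coanalytic. There is a continuous mapping $x\mapsto K_x$ from $2^\N$ to $\K(I^\N)$, all of whose values are absolute retracts, such that
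\begin{enumerate}
\item the space $Y=\{(x,y,q):(x,y)\in P,\ q\in K_x\}$ is countable-dimensional,
\item $K_x$ is countable-dimensional if and only if $P_x\neq\emptyset$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let
\[
A=\{(x,t)\in2^\N\times I: t-y\notin\Q\text{ for every }y\in P_x\}.
\]
The complement of $A$ is the union of the coanalytic sets $\{(x,t):t+c\in P_x\}$ over $c\in\Q$. So $A$ is analytic. By Theorem~\ref{thm:dst}, there is a $G_\delta$ set $W\subset2^\N\times I^2$ such that
\[
(x,t)\in A\iff\exists w\in I\ \ (x,t,w)\in W.
\]
Let $S$, $\Psi$, $\Phi_x$ and $K_x$ be given by Proposition~\ref{prop:compactification}.

To prove (1), consider
\[
Y'=\{(x,y,\Phi_x(p)):(x,y)\in P,\ (x,p)\in S\}.
\]
The set $Y\setminus Y'$ is contained in $2^\N\times I\times\sigma$, so it is countable-dimensional. Since $\Psi|_S$ is an embedding, $Y'$ is homeomorphic to
\[
Y''=\{(x,y,p):(x,y)\in P,\ (x,p)\in S\}.
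\]
If $(x,y,p)\in Y''$, then for every $n$ we have $(x,p_n)\in A$, and so $p_n-y$ is irrational. Hence
\[
(x,y,p)\mapsto\bigl(x,y,(p_n-y)_{n\in\N}\bigr)
\]
embeds $Y''$ into $2^\N\times I\times(\R\setminus\Q)^\N$. Splitting $I$ into its rational and irrational points shows that this space is a union of two zero-dimensional sets. Thus $Y$ is countable-dimensional.

We turn to (2). If $y\in P_x$, then $\{(x,y)\}\times K_x\subset Y$, and so $K_x$ is countable-dimensional. If $P_x=\emptyset$, then $A_x=I$, which means that $W_x$ satisfies the assumption of Theorem~\ref{thm:witness}. So $S(W_x)$ is not countable-dimensional. Since it embeds into $K_x$, neither is $K_x$.
\end{proof}

\begin{Theorem}\label{thm:complete}
The set $\CD$ is $\bS^1_2$-complete. More precisely, for every $\bS^1_2$ set $B\subset2^\N$ there is a continuous mapping $x\mapsto K_x$ from $2^\N$ to $\K(I^\N)$, all of whose values are absolute retracts, such that
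\[
x\in B\iff K_x\in\CD.
\]
\end{Theorem}

\begin{proof}
The set $\CD$ is $\bS^1_2$ by Corollary~\ref{cor:upper}. By Theorem~\ref{thm:dst}, the set $B$ is the projection of a coanalytic set $P\subset2^\N\times I$. Apply Theorem~\ref{thm:general} to $P$.
\end{proof}

\begin{Remark*}
In particular, $\CD$ is not $\bP^1_2$, let alone coanalytic. Since absolute retracts are connected, the countable-dimensional continua form a $\bS^1_2$-complete set as well.
\end{Remark*}

\section{Transfinite Dimension}

In this section, we apply the preceding results to the function $\ind$ on $\CD$. We begin with the boundedness problem. The proof compares two statements about a family of compacta: that each member has a transfinite dimension, and that these dimensions have a common countable bound. The statements turn out to have different projective complexity.

\begin{Theorem}\label{thm:unbounded}
There is a continuous mapping $x\mapsto K_x$ from $2^\N$ to $\K(I^\N)$ such that every $K_x$ is a countable-dimensional absolute retract and
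\[
\sup\{\ind K_x:x\in2^\N\}=\omega_1.
\]
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:dst}, there are a $\bP^1_3$ set $R\subset2^\N$ which is not $\bS^1_3$ and a $\bS^1_2$ set $B\subset2^\N\times2^\N$ such that
\[
R=\{a:\forall x\in2^\N\ (a,x)\in B\}.
\]
Since $2^\N\times2^\N$ is homeomorphic to $2^\N$, Theorem~\ref{thm:complete} provides a continuous family of absolute retracts $K_{a,x}$ such that $K_{a,x}\in\CD$ if and only if $(a,x)\in B$. With $\mathcal D$ as in Lemma~\ref{lem:analytic}, put
\[
R'=\bigl\{a:\exists v\in\LO\ \bigl[\,v\in\WO\text{ and }\forall x\in2^\N\ (v,K_{a,x})\in\mathcal D\,\bigr]\bigr\}.
\]
The condition in square brackets is $\bP^1_2$, so $R'$ is $\bS^1_3$. A point $a$ belongs to $R'$ if and only if the ordinals $\ind K_{a,x}$, $x\in2^\N$, are all defined and have a countable upper bound. In particular, $R'\subset R$ by Theorem~\ref{thm:hurewicz}.

As $R$ is not $\bS^1_3$, there is $a\in R\setminus R'$. The family $K_x=K_{a,x}$ has the required properties.
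\end{proof}

\begin{Corollary}\label{cor:components}
There is a compact set $X\subset2^\N\times I^\N$ whose components are countable-dimensional absolute retracts with transfinite dimensions unbounded in $\omega_1$. No countable-dimensional Polish space contains a copy of every component of $X$.
\end{Corollary}

\begin{proof}
Take the family from Theorem~\ref{thm:unbounded} and let $X=\{(x,q):q\in K_x\}$. This set is compact because the family is continuous, and its components are the sets $\{x\}\times K_x$. If a countable-dimensional Polish space $T$ contained a copy of each of them, we would have $\ind K_x\leq\ind T<\omega_1$ for all $x$ by Theorem~\ref{thm:hurewicz}.
\end{proof}

\begin{Remark*}
The vertical sections of $X$ are the compacta $K_x$. Thus the question from \cite{Pol84} has a negative answer even for compact sets.
\end{Remark*}

Finally, we consider the individual levels $\CD_\alpha$. For finite $\alpha$ they are $G_\delta$ sets. From some point on, they are not Borel.

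\begin{Theorem}\label{thm:levels}
There is a countable ordinal $\alpha_0$ with the following properties.
\begin{enumerate}
\item The set $\CD_\alpha$ is $\bS^1_1$-complete whenever $\alpha_0\leq\alpha<\omega_1$.
\item Every coanalytic subset of $\K(I^\N)$ which includes $\CD_{\alpha_0}$ contains an absolute retract that is not countable-dimensional.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $B\subset2^\N$ be $\bS^1_1$-complete and let $P\subset2^\N\times I$ be a $G_\delta$ set with projection $B$. Let $K_x$ and $Y$ be given by Theorem~\ref{thm:general}. The space $Y$ is closed in $P\times I^\N$, so it is Polish. It is also countable-dimensional. By Theorem~\ref{thm:hurewicz}, there is an infinite countable ordinal $\alpha_0\geq\ind Y$.

If $x\in B$, then $K_x$ embeds into $Y$, and so $K_x\in\CD_{\alpha_0}$. If $x\notin B$, then $K_x\notin\CD$. Hence $x\mapsto K_x$ reduces $B$ to $\CD_\alpha$ for every countable $\alpha\geq\alpha_0$. Together with Corollary~\ref{cor:upper}, this proves (1).

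Let $\mathcal P\supset\CD_{\alpha_0}$ be coanalytic. Then $\{x:K_x\in\mathcal P\}$ is a coanalytic set which includes $B$. Since $B$ is not coanalytic, this set contains some $x\notin B$, and $K_x$ witnesses (2).
\end{proof}

\begin{Remark*}
Applied to the class of weakly infinite-dimensional compacta, statement (2) recovers Pol's theorem \cite{Pol81} that such a compactum need not be countable-dimensional. It shows that a counterexample of this kind exists for every coanalytic necessary condition for countable-dimensionality.
\end{Remark*}

\section{Questions}

We close with two problems which our arguments leave open. The proof of Theorem~\ref{thm:levels} does not identify $\alpha_0$. The smallest conceivable value is $\omega$.

\begin{Question}
Does Theorem~\ref{thm:levels} hold with $\alpha_0=\omega$?
\end{Question}

In Theorem~\ref{thm:complete}, we do not control how large the compacta $K_x$ are when $x\notin B$.

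\begin{Question}
Can the reduction in Theorem~\ref{thm:complete} be chosen so that all of its values are weakly infinite-dimensional, or even have property $C$?
\end{Question}

\end{document}
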